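\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathrm E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\hR}{\widehat R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L_0}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\Vr}{V_{\mathsf r}}
\newcommand{\ii}{\mathrm i}

\title{Largest Eigenvalues of Sample Correlation Matrices\\ for Spikes of Arbitrary Strength}
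\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the largest eigenvalues of the sample correlation matrix under a generalized spiked model with $p\asymp n$, a finite fourth moment and a regular bulk edge. Yin and Zhou proved a central limit theorem for spikes that are separated from each other and from the phase transition. We impose no condition on the size or spacing of the spikes. We show that, on the fluctuation scale of each leading eigenvalue, the diagonal normalization acts only through its compression to the spike space and through one scalar. This gives a central limit theorem for all spikes from $n^{-1/3+\epsilon}$ above the threshold up to order $p$, and it identifies the critical behavior with that of the covariance matrix. It also gives the Tracy--Widom law for sample correlation matrices of dependent variables. That law holds for the first non-spiked eigenvalue when the largest spike is $o(n^{5/6})$. The exponent is sharp: beyond it the edge fluctuation is Gaussian.
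\end{abstract}

\section{Introduction}
\subsection{Leading eigenvalues in correlation-based PCA}
Principal component analysis is often run on standardized variables, that is, on the sample correlation matrix $\hR$. Its leading eigenvalues are used to count factors and to estimate their strength. For the sample covariance matrix in the spiked model \cite{Joh}, these eigenvalues undergo a phase transition \cite{BBP}. Below a threshold they stay at the bulk edge and fluctuate on the scale $n^{-2/3}$. Above it they separate from the bulk and have Gaussian fluctuations.

Normalization is a data-dependent perturbation whose norm is in general at least of order $n^{-1/2}$. This exceeds both the edge scale and the fluctuation of a nearly critical outlier. A comparison in operator norm, as in \cite{EK}, therefore cannot transfer the transition to $\hR$.

\subsection{Related work and the remaining gap}
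For covariance matrices, the Tracy--Widom law with a general population was proved in \cite{LS,KY,Yang}; see \cite{CL} for a recent extension. Outlier fluctuations were treated in \cite{BY,JB,CHP,BDWW,WQ}, and the region near the threshold in \cite{BV,BKYY,BDWW,DY21}.

For correlation matrices, the Tracy--Widom law is known for independent coordinates \cite{BPZ,PY}; heavy tails in that setting are studied in \cite{LLLXZ}. With dependent coordinates, \cite{MJ} obtained the fluctuations of separated spikes over an identity bulk, and \cite{Aka} treated the top eigenvalue of an equicorrelated population. The closest result is that of Yin and Zhou \cite{YZ}. They allow a general bulk, and assume that distinct spikes have ratios bounded away from one and stay away from the threshold. Zhou and Yin \cite{ZY} recently studied statistics of the full and residual spectra under divergent spikes. Their observation that standardization spreads factor variation across the spectrum is closely related to the scalar $\omega$ below. We know of no result on the edge, critical or nearly critical fluctuations of $\hR$ for a general population.

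\subsection{Contributions and organization}
Theorem \ref{main} reduces every leading eigenvalue of $\hR$ to a covariance eigenvalue, for arbitrary spikes. Theorem \ref{clt} removes the separation condition from the eigenvalue theorem of \cite{YZ}, and exhibits a variance term that is needed when a spike of order $p$ is present. Theorem \ref{edge} and Corollary \ref{tw} treat the edge and the critical window.

The main step is to show that the normalization is small as a quadratic form relative to the resolvent, although it is not small in norm. We use the local laws of \cite{KY,Yang}, cumulant expansions in the spirit of \cite{KKP}, the interpolation method of \cite{KY}, and the truncation and moment matching of \cite{LY,DY18}.

Section 2 describes the model and Section 3 states the results. Section 4 draws two statistical consequences and Section 5 discusses the scope. All proofs are in the supplementary material that follows.

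\section{Model setup}
Let $X=n^{-1/2}(x_{j\mu})$ be $p\times n$, and let $G$ be a deterministic $p\times p$ matrix such that $R=GG^\top$ has unit diagonal. Since $\hR$ is unchanged by rescaling the variables, we may write
\[
S=GXX^\top G^\top,\qquad D=\diag(S)=I+\Delta,\qquad \hR=D^{-1/2}SD^{-1/2}.
\]
Eigenvalues are listed in decreasing order, and $\lambda_k(A,D)$ means $\lambda_k(D^{-1/2}AD^{-1/2})$.

Let $\alpha_1\ge\dots\ge\alpha_p$ be the eigenvalues of $R$. Fix $M\ge0$ and call the first $M$ of them spikes. Split the singular value decomposition as $G=G_s+G_b$, where $G_s=V\Lambda^{1/2}U^\top$ and $\Lambda=\diag(\alpha_1,\dots,\alpha_M)$. The columns of $V$ and $U$ are $V_a$ and $U_a$. Lowering the spikes to $\sigma=\alpha_{M+1}$ gives
\[
G_0=G_b+\sqrt\sigma\,VU^\top,\qquad R_0=G_0G_0^\top,\qquad S_0=G_0XX^\top G_0^\top .
\]
For $z>\sigma$ put
\[
\varphi(z)=z+\frac zn\tr R_0(z-R_0)^{-1},\qquad \cL(z)=\frac{z\varphi'(z)}{\varphi(z)}.
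\]
The threshold $\alpha_c$ is the unique zero of $\varphi'$ on $(\sigma,\infty)$, and the bulk edge is $\lambda_+=\varphi(\alpha_c)$. We assume the following for some constant $\tau>0$.
\begin{itemize}
\item \textbf{A1 (Moments).} The $x_{j\mu}$ are i.i.d.\ with a fixed law, mean $0$, variance $1$ and fourth moment $3+\nu_4<\infty$.
\item \textbf{A2 (Regular bulk).} $\tau\le\sigma\le\tau^{-1}$ and $\sigma\le(1-\tau)\alpha_c$.
\item \textbf{A3 (Dimensions).} $\tau\le p/n\le\tau^{-1}$.
\end{itemize}
The spikes may depend on $n$ in any way. The fluctuation scale of the $k$th eigenvalue is
\[
s_k=n^{-2/3}+n^{-1/2}\{\alpha_k(\alpha_k-\alpha_c)_+\}^{1/2}.
\]
For $z\ge\alpha_c$, define a weighted average of the errors in the sample variances by
\[
\omega(z)=\sum_iw_i(z)\Delta_{ii},\qquad w_i(z)=\frac{[R_0(z-R_0)^{-2}]_{ii}}{\tr R_0(z-R_0)^{-2}},
\]
and put $\omega_k=\omega(\max(\alpha_k,\alpha_c))$. By A2, $w_i+|zw_i'|\lesssim1/n$.

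\section{Asymptotic theory}
\subsection{Reduction to a covariance matrix}
\begin{thm}\label{main}
Assume A1--A3 and fix $k\ge1$. Put $\Xi_k=V^\top\Delta V-\omega_kI$ and $D_k=(1+\omega_k)I+V\Xi_kV^\top$. Then
\[
\lambda_k(\hR)=\lambda_k(S,D_k)+o_P(s_k).
\]
\end{thm}
Thus only the $M\times M$ matrix $V^\top\Delta V$ and the scalar $\omega_k$ matter.

\subsection{Spiked eigenvalues}
Let $\cN$ be the centered Gaussian process, linear in the symmetric $p\times p$ matrix $K$, with
\begin{equation}\label{var}
\operatorname{Var}\cN(K)=2\tr K^2+\nu_4\sum\nolimits_jK_{jj}^2 .
\end{equation}
Let $\mathcal W$ be an independent $M\times M$ GOE matrix with off-diagonal variance $1$. For $\alpha_k>\alpha_c$, evaluate $\varphi,\varphi',\cL$ and $w$ at $\alpha_k$, and set $\psi=(n\varphi')^{-1/2}$, $K_\omega=G^\top\diag(w)G$ and
\begin{align*}
K_{ab}&=\cL\big\{\tfrac12(U_aU_b^\top+U_bU_a^\top)-G^\top\diag(V_a\circ V_b)G\big\}-(1-\cL)\delta_{ab}K_\omega,\\
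\mathbb M&=\cL(\Lambda/\alpha_k-I)+\cL\psi\sqrt{1-\varphi'}\,\mathcal W+n^{-1/2}\big(\cN(K_{ab})\big)_{a,b\le M}.
\end{align*}

\begin{thm}\label{clt}
Assume A1--A3 and $\alpha_k\ge\alpha_c+n^{-1/3+\epsilon_0}$ for some $\epsilon_0>0$. Let $\mathcal I$ be a fixed set of indices with $\alpha_m/\alpha_k-1=O(\psi)$ for $m\in\mathcal I$, and put $v_k=\cL\psi+n^{-1/2}\|K_\omega\|_{\HS}$. Then the vectors
\[
v_k^{-1}\big(\lambda_m(\hR)/\varphi(\alpha_k)-1\big)_{m\in\mathcal I}\qquad\text{and}\qquad v_k^{-1}\big(\lambda_m(\mathbb M)\big)_{m\in\mathcal I}
\]
are tight, and the bounded Lipschitz distance between their laws tends to zero.
\end{thm}

We have $\|K_\omega\|_{\HS}^2=w^\top(R\circ R)w\lesssim(\alpha_1^2+n)/n^2$. So $K_\omega$ is negligible for a separated spike when $\alpha_1=o(n)$, and expanding \eqref{var} then gives the variance found in \cite{YZ}.

\subsection{Eigenvalues at the edge}
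\begin{thm}\label{edge}
Assume A1--A3 and fix $\epsilon_0>0$.
\begin{itemize}
\item[(1)] If $\alpha_k\le\alpha_c+n^{-\epsilon_0}$, then $\lambda_k(\hR)=(1-\omega_k)\lambda_k(S)+o_P(s_k)$.
\item[(2)] Suppose that $|\alpha_a-\alpha_c|\ge n^{-1/3+\epsilon_0}$ for all $a\le M$, and that exactly $r$ spikes exceed $\alpha_c$. Then, for each fixed $j\ge1$,
\[
\lambda_{r+j}(\hR)=\lambda_j(S_0)-\lambda_+\omega(\alpha_c)+o_P(n^{-2/3}).
\]
\end{itemize}
\end{thm}
Part (1) covers the critical window. If $\alpha_1=o(n^{5/6})$, then $\omega_k=o_P(n^{-2/3})$, so $\hR$ and $S$ have the same limit laws there.

\begin{cor}\label{tw}
Assume the hypotheses of Theorem \ref{edge}(2), which allow $M=r=0$.
\begin{itemize}
\item[(1)] If $\alpha_1=o(n^{5/6})$, then
\[
\{\alpha_c^4\varphi''(\alpha_c)/2\}^{-1/3}\,n^{2/3}\big(\lambda_{r+1}(\hR)-\lambda_+\big)\overset D\longrightarrow \mathrm{TW}_1.
\]
\item[(2)] If $\alpha_1/n^{5/6}\to\infty$, $\nu_4>-2$ and $\min_i(R_0)_{ii}\ge\tau$, then $\operatorname{Var}\omega(\alpha_c)\asymp\alpha_1^2/n^3$ and
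\[
\frac{\lambda_{r+1}(\hR)-\lambda_+}{\lambda_+\{\operatorname{Var}\omega(\alpha_c)\}^{1/2}}\overset D\longrightarrow N(0,1).
\]
\end{itemize}
\end{cor}

\section{Statistical consequences}
\subsection{Counting factors}
By Corollary \ref{tw}, a Tracy--Widom calibration of $\lambda_{r+1}(\hR)$ is valid for moderate factors and invalid in the presence of a pervasive one. However, $\omega$ cancels from the gaps $\lambda_{r+j}(\hR)-\lambda_{r+j+1}(\hR)$. These agree with the gaps of $S_0$ up to $o_P(n^{-2/3})$, however large $\alpha_1$ is. Gap statistics such as that of \cite{Ona} therefore keep their covariance calibration.

\subsection{A weak factor next to a pervasive one}
Take Gaussian data and $R=(1-\rho-\beta/p)I+\rho\mathbf1\mathbf1^\top+\beta vv^\top$, where $v\perp\mathbf 1$ has entries $\pm p^{-1/2}$. Fix $\rho\in(0,1)$, and fix $\beta$ so that $\alpha_2$ stays above $\alpha_c$ by a constant. Then $w_i=1/p$ and $K_{22}=\cL U_2U_2^\top-K_\omega$. The asymptotic variance of $\sqrt n(\lambda_2(\hR)/\varphi(\alpha_2)-1)$ is therefore $2\cL^2/\varphi'+2\rho^2$. The formula of \cite{YZ} would give $2\cL^2/\varphi'+2\cL^2\rho^2$, so it does not extend to this case.

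\section{Discussion}
Theorem \ref{main} covers every configuration of finitely many spikes above a regular bulk. Three limitations remain. First, we treat only the largest eigenvalues, and A2 requires a regular edge, which \cite{YZ} does not need for separated spikes. Second, inside the critical window we identify the law with that of $S$, but do not compute it for a general bulk. Third, we have not extended the eigenvector theorems of \cite{YZ} to the nearly critical range.

\section*{Supplementary Material}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Notation and known results}
We write $\xi\prec\zeta$ if, for all $\epsilon,C>0$, $\mathrm P(|\xi|>n^\epsilon\zeta)\le n^{-C}$ for large $n$, uniformly in the indices involved. We write $\xi\preceq\zeta$ if $\xi=O_P(n^\epsilon\zeta)$ for every $\epsilon>0$. The numbers of positive and negative eigenvalues are $n_\pm$, and $\avg$ is the average over the positions $(j,\mu)$ of $X$. Passing to subsequences, we may assume that $\alpha_k$ is bounded or tends to infinity. We may also assume that $\epsilon_0$ is small. Put
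\[
F=U^\top X,\qquad Y_b=G_bX,\qquad S_b=Y_bY_b^\top,\qquad \cK(z)=(I-Y_b^\top Y_b/z)^{-1}.
\]

\paragraph{Linear statistics.} The variable $\cN_n(K)=\sqrt n\tr K(XX^\top-I)$ has variance \eqref{var}. Split each $x_{j\mu}$ into a bounded part and a part that is small in $L^4$. This shows that the squares $\cN_n(K)^2$, $\|K\|_{\HS}\le1$, are uniformly integrable, and likewise for a single column. Hence $\cN_n(K)$ is asymptotically normal, and $\mathrm P(|\Delta_{ii}|>\epsilon)=o(1/n)$ uniformly in $i$. Therefore
\begin{equation}\label{basic}
\|\Delta\|=o_P(1),\qquad \E\Delta_{ii}^2\lesssim n^{-1},\qquad \|\Delta V\|+\|FF^\top-I\|+|\omega_k|=O_P(n^{-1/2}).
\end{equation}
Also $\|X\|\le C$ with probability tending to one, so $\lambda_k(S)\lesssim\alpha_k$.

\paragraph{Splitting the normalization.} Let $\bar G=G_b+2G_s$, and let $\ba_i,\bb_i$ be the rows of $G_b,\bar G$. Then $\Delta=\Delta'+\Delta^s$, where
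\[
\Delta'_{ii}=\ba_i^\top(XX^\top-I)\bb_i,\qquad \Delta^s=\sum_{a,b}(FF^\top-I)_{ab}L^{ab},\qquad L^{ab}=\sqrt{\alpha_a\alpha_b}\diag(V_a\circ V_b).
\]
The rows of $G$ are unit vectors, so
\begin{equation}\label{norms}
\|L^{ab}\|\le1,\quad |(G_s)_{ij}|\le\|U^\top e_j\|,\quad \|G_b\|+\|\bb_i\|+\|G_b\circ\bar G\|\lesssim1,\quad \sum\nolimits_j\|\bar Ge_j\|^2\lesssim n .
\end{equation}
Here we used that $\|A\circ A'\|$ is at most the largest column norm of $A$ times the largest row norm of $A'$.

\paragraph{Local laws.} Fix $q=n^{-1/100}$. Call a matrix \emph{truncated} if its entries are i.i.d.\ with mean $0$, variance $1/n$, fourth moment $O(n^{-2})$ and modulus $O(q)$. Call it \emph{bounded} if the modulus is $O(n^{-1/2})$. Let $m(z)$ be the Stieltjes transform of the deformed Marchenko--Pastur law of $X^\top G_0^\top G_0X$. Then $\alpha(z)=-1/m(z)$ inverts $\varphi$. Put
\[
\cR=\begin{pmatrix}I&-z^{-1/2}G_0X\\-z^{-1/2}X^\top G_0^\top&I\end{pmatrix}^{-1},\qquad
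\Pi=\begin{pmatrix}(I-R_0/\alpha(z))^{-1}&0\\0&zI/\alpha(z)\end{pmatrix}.
\]
Vectors in $\mathbb R^p$ or $\mathbb R^n$, and $p\times p$ matrices, are extended by zeros.

Let $X$ be truncated and let $R_0$ be any covariance matrix satisfying A2. Note that A2 forces a positive fraction of its eigenvalues to be of order one. By \cite[Theorems 3.6 and 3.8]{Yang}, with identity temporal covariance,
\begin{equation}\label{law}
\lambda_j(S_0)-\lambda_+\prec n^{-2/3},\qquad u^\top(\cR-\Pi)v\prec q+\sqrt{\frac{\operatorname{Im}m}{n\eta}}+\frac1{n\eta}.
\end{equation}
Here $j$ is fixed, $u,v$ are deterministic unit vectors, $\lambda_+-c\le\operatorname{Re}z\le C$, and $n^{-1+\epsilon}\le\eta=\operatorname{Im}z\le C$. If all moments of $\sqrt nX_{j\mu}$ are bounded, then $q$ can be dropped, and the normalized trace of the lower block of $\cR-\Pi$ is $\prec(n\eta)^{-1}$ \cite{KY}.

We work at a real point $z=E=\varphi(\alpha)$, where $\alpha_c+n^{-1/3+\epsilon}\le\alpha\le C$ for some $\epsilon>0$. Put
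\[
\kappa=E-\lambda_+\asymp(\alpha-\alpha_c)^2,\qquad \Psi=n^{-1/2}\kappa^{-1/4},\qquad \theta=\sqrt n\,\Psi^2\le n^{-1/6}.
\]
With high probability $0<\cR\lesssim1/\kappa$. As in \cite{BEKYY}, we compare $E$ with $E+\ii n^{-1/2}\kappa^{1/4}$ through the spectral decomposition and obtain
\begin{equation}\label{real}
u^\top(\cR-\Pi)v\prec q\quad(X\text{ truncated}),\qquad u^\top(\cR-\Pi)v\prec\Psi\quad(\text{all moments bounded}).
\end{equation}
Inside expectations we replace the function $(1-t)^{-1}$ that defines $\cR$ by a smooth function that agrees with it for $|t|\le1-1/n$ and has polynomially bounded derivatives. Exceptional events then contribute negligibly.

The upper block of $\cR$ is $B=(I-S_0/E)^{-1}$. Put $Q=V^\top BV$ and $\bar Q=\alpha/(\alpha-\sigma)$, so that $\Pi V=\bar QV$. Let $\mathsf r=\{a\le M:\alpha_a\le2\alpha\}$. Let $\Vr,U_{\mathsf r}$ consist of the columns indexed by $\mathsf r$, and put $W=(B-\bar Q)\Vr$. Throughout Sections S2 and S3, $y$ is a column of $W$, and $x$ is a column of $W$ or of $\Vr$.

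\section{The part $\Delta'$ of the normalization}
\begin{prop}\label{key}
For truncated $X$ and deterministic unit vectors $u,v$:
\begin{itemize}
\item[(a)] $\|\cR u\|\prec\kappa^{-1/4}$ and $\E|u^\top(\cR-\Pi)v|^2\prec\Psi^2$, for any $R_0$ satisfying A2;
\item[(b)] $\|B^{1/2}\Delta'B^{1/2}\|\preceq q^{1/4}$;
\item[(c)] $\E\|B^{1/2}\Delta'x\|^2\prec n^{-1/20}\Psi$ and $\E(x^\top\Delta'y)^2\prec q\Psi^2$.
\end{itemize}
\end{prop}
Write $\mathfrak a=\|B^{1/2}\Delta'B^{1/2}\|_{\HS}$, $\mathfrak b=\|B^{1/2}\Delta'x\|$ and $\mathfrak c=x^\top\Delta'y$. Let $\mathfrak a'$ be $\mathfrak a$ evaluated at $E+q$. We shall prove (a), (c) and
\begin{equation}\label{aa}
\E\mathfrak a^2\prec1,\qquad |\E(\mathfrak a^2-\mathfrak a'^2)|\prec\sqrt q .
\end{equation}
To see that this gives (b), let $B'=B(E+q)$ and $A=B-B'\ge0$. Then $\tr(\Delta'A\Delta'B)\le\mathfrak a^2-\mathfrak a'^2$ and
\[
\|B^{1/2}\Delta'B^{1/2}\|\le2\|A^{1/2}\Delta'B^{1/2}\|+\|B'\|\|\Delta'\|.
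\]
Moreover $\|B'\|\lesssim1/q$, and $\|\Delta'\|\prec q^2$ by Bernstein's inequality.

\subsection{Bounded entries}
In this case (a) follows from \eqref{real}.

\emph{Step 1: integration by parts.} For an entry $t=X_{j\mu}$, Taylor's formula with integral remainder gives
\[
\E\,th(t)=n^{-1}\E h'+n^{-3/2}\!\int h''d\varsigma,\qquad \E(t^2-n^{-1})h(t)=(\E t^3)\,\E h'+n^{-2}\!\int h''d\varsigma'.
\]
The signed measures $\varsigma,\varsigma'$ have bounded total variation and are supported in $|t|\lesssim n^{-1/2}$. Apply these identities to
\[
\Delta'_{ii}=\sum_\mu\Big\{\sum_{j\ne l}\ba_{ij}\bb_{il}X_{j\mu}X_{l\mu}+\sum_j\ba_{ij}\bb_{ij}(X_{j\mu}^2-n^{-1})\Big\},
\]
and sum the first derivatives into directional derivatives. For smooth functions $f_i$ of $X$, this gives
\begin{equation}\label{stein}
\Big|\E\sum\nolimits_i\Delta'_{ii}f_i\Big|\lesssim\int\E\sup|\partial_{u_1v^\top}\cdots\partial_{u_hv^\top}f_i|\,d\pi .
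\end{equation}
The supremum is over changes of at most two entries by $O(n^{-1/2})$; such changes preserve all the bounds below. Under the finite measure $\pi$, the indices $i$ and $\mu$ are uniform, and $(u_1,\dots,u_h)$ has the following weights, summed over $j,l$:
\[
\begin{array}{ll}
(\ba_i\circ\bb_i)\ \text{ and }\ (\ba_i,\bb_i)&1\\
(e_j,e_j)&|\ba_{ij}\bb_{ij}|\\
(e_j,e_j,\bb_i-\bb_{ij}e_j)&n^{-1/2}|\ba_{ij}|,\ \text{ and the same with }\ba,\bb\text{ exchanged}\\
(e_j,e_j,e_l,e_l)&n^{-1}|\ba_{ij}\bb_{il}|.
\end{array}
\]
We take $v=n^{-1/2}\mathbf1$ when $h=1$, and $v=e_\mu$ otherwise.

\emph{Step 2: a control parameter.} Let $N=U_{\mathsf r}U_{\mathsf r}^\top+G_b^\top\diag(\|\Vr^\top e_i\|^2)G_b$, and put
\[
\rho(u)=(u^\top Nu)^{1/2},\qquad \phi_0=\Psi+\|\Vr^\top e_i\|,\qquad \phi=\phi_0+\sum\nolimits_s\rho(u_s).
\]
The matrix $N$ has bounded trace. Both $\bar GU_{\mathsf r}$ and $\bar GG_b^\top=G_bG_b^\top$ have bounded norm. By \eqref{norms}, the averages over $i$ of $\rho(\ba_i)^2$, $\rho(\bb_i)^2$ and $\rho(\ba_i\circ\bb_i)^2$ are therefore $O(1/n)$. The marginal weights of $j$ and $l$ under $\pi$ are $\lesssim\|\bar Ge_j\|/n$ and $\lesssim\|\bar Ge_l\|/n$, and their squares sum to $O(1/n)$. Hence
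\begin{equation}\label{phi}
\int\phi\,d\pi\lesssim\Psi,\qquad \int\phi^2d\pi\lesssim n^{-1/2},\qquad \int\phi_0^2\,d\pi\lesssim\Psi^2 .
\end{equation}

\emph{Step 3: derivatives.} We have $\partial_{uv^\top}\cR=E^{-1/2}\cR(G_0uv^\top+vu^\top G_0^\top)\cR$. For the derivatives occurring in \eqref{stein}, and deterministic vectors $u,u'$ of bounded norm, \eqref{real} gives three rules.
\begin{itemize}
\item[(R1)] If $\delta$ is $\Delta'$ or one of its first derivatives, then $\|\delta\|\prec n^{-1/2}$. Hence $u^\top\cR\delta\cR u'\prec n^{-1/2}\kappa^{-1/2}=\theta$.
\item[(R2)] A second derivative of $\Delta'$ is $\delta=\diag(G_bu_s\circ\bar Gu_{s'}+G_bu_{s'}\circ\bar Gu_s)$. It is deterministic, with $\|\delta\|_{\HS}\lesssim1$ and $\|\delta\Vr\|\lesssim\phi$. Hence $u^\top(\cR\delta\cR-\Pi\delta\Pi)u'\prec\Psi+\sqrt n\Psi^2\lesssim\theta$. Higher derivatives of $\Delta'$ vanish.
\item[(R3)] A derivative of $y$ of positive order is a sum of vectors $\cR u$ with coefficients $\prec\phi$, because each product ends in an entry against $\Vr$. So $x$ and all its derivatives have norm $\prec\kappa^{-1/4}$ and $i$th coordinate $\prec\phi$. Since $\Pi$ is block diagonal, $y$ and its first derivatives have all coordinates $\prec\Psi$.
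\end{itemize}

\emph{Step 4: the bounds \eqref{aa}.} Use \eqref{stein} with $f_i=(B\Delta'B)_{ii}$, and with the difference of this function at $E$ and $E+q$. By (R1) and (R2), each derivative of $f_i$ equals a bounded deterministic expression, Lipschitz in $(\Pi,E)$, plus $O_\prec(\theta)$. Since $\|\Pi(E)-\Pi(E+q)\|\lesssim\sqrt q$, \eqref{aa} follows.

\emph{Step 5: the bound on $\mathfrak b$.} Take $f_i=x_i(B\Delta'x)_i$. By (R1)--(R3), derivatives of the first factor are $\prec\phi$, and derivatives of the second are $\prec\theta+\phi$. Thus $\E\mathfrak b^2\prec\theta\Psi+n^{-1/2}$, which suffices when $\kappa\le n^{-1/5}$. For larger $\kappa$, the direct bound $\mathfrak b^2\le\|B\|\|\Delta'\|^2\|x\|^2\prec n^{-1}\kappa^{-3/2}$ suffices.

\emph{Step 6: the bound on $\mathfrak c$.} Take $f_i=x_iy_i\mathfrak c$. The function $\mathfrak c$ and its derivatives of order at most three are $\prec\theta$. Indeed, either (R1) applies, or $\Delta'$ is differentiated twice and $y$ at most once, which gives $\Psi\kappa^{-1/4}=\theta$. Fourth derivatives of $\mathfrak c$ are $\prec\theta+\phi$, and in that case the remaining factor is $x_iy_i\prec\phi_0\Psi$.

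Derivatives of $x_iy_i$ are $\prec\phi_0\phi$, unless both factors are differentiated twice. That happens only for $(e_j,e_j,e_l,e_l)$. The first resolvent entry in each product then gives the bound $(\Psi+\zeta_{ij}+\zeta_{il})\phi$, where $\zeta_{ij}=|(\Pi G_0)_{ij}|$. The rows and columns of $(\zeta_{ij})$ have bounded norm, so
\[
\int\zeta_{il}\rho(e_l)\,d\pi\lesssim n^{-3/2}\sum\nolimits_l\rho(e_l)\|\bar Ge_l\|\lesssim n^{-1}.
\]
The other summands of $\phi$ do not depend on $l$, and $n^{-1/2}\sum_l|\bb_{il}|\zeta_{il}\lesssim n^{-1/2}$. The same holds for $j$. Hence $\int(\zeta_{ij}+\zeta_{il})\phi\,d\pi\lesssim n^{-1/2}\Psi$. By \eqref{phi}, $\int\phi_0\phi\,d\pi\lesssim n^{-1/4}\Psi$. Therefore
\[
\E\mathfrak c^2\prec(\theta+\Psi)\,n^{-1/4}\Psi\lesssim n^{-1/12}\Psi^2 .
\]

\subsection{Truncated entries}
Let $m_3,m_4$ be the third and fourth moments of $\sqrt nX_{j\mu}$, and put $\varpi=1/(m_4-m_3^2)\in(0,1]$. Consider the variable that is zero with probability $1-\varpi$, and otherwise equals $\varpi^{-1/2}$ times a standardized two-point variable with third moment $m_3\sqrt\varpi$. It is bounded and has the same first four moments as $\sqrt nX_{j\mu}$.

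Let $X^\vartheta$ have i.i.d.\ entries whose law is the mixture of the two laws, with weight $\vartheta\in[0,1]$ on the truncated one. Then $X^\vartheta$ is truncated, and Taylor's formula gives
\begin{equation}\label{swap}
|\partial_\vartheta\E f(X^\vartheta)|\lesssim q\,\E\avg\sup_{|t|\lesssim q}|\partial_t^5f(X^\vartheta+te_je_\mu^\top)|.
\end{equation}
Let $\cZ=(E^{-1/2}G_0e_j,e_\mu)$, and let $\mathsf s$ be the $2\times2$ exchange matrix. Adding $t$ to the entry changes $\cR$ into
\begin{equation}\label{rank2}
\cR+\cR\cZ\,C(t)\,\cZ^\top\cR,\qquad C(t)=t\mathsf s(I-t\cZ^\top\cR\cZ\,\mathsf s)^{-1}.
\end{equation}
By \eqref{real}, $\|\cR^{1/2}\cZ\|$, $C(t)$ and the derivatives of $C(t)$ are bounded with high probability.

\emph{Proof of (a).} For fixed $h$, the fifth derivative of $\|\cR u\|^{2h}$ is $\lesssim\|\cR u\|^{2h}+\|\cR\cZ\|^{2h}$. Gronwall's inequality for $\sup_{\|u\|=1}\E\|\cR u\|^{2h}$ gives the first claim, for every $\vartheta$. The fifth derivative of $|u^\top(\cR-\Pi)v|^2$ is $\lesssim\|\cZ^\top\cR u\|\|\cZ^\top\cR v\|$. The average of this product is $\lesssim n^{-1}\|\cR u\|\|\cR v\|\prec\Psi^2$, which gives the second claim.

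\emph{Proof of \eqref{aa} and (c).} Adding $t$ changes $\Delta'$ into $\Delta'+t\delta_1+t^2\delta_2$, where
\[
\delta_1=\diag(G_be_j\circ\bar GXe_\mu+\bar Ge_j\circ G_bXe_\mu),\qquad \delta_2=\diag(G_be_j\circ\bar Ge_j).
\]
Let $\delta$ be either matrix, and put $\chi=\kappa^{-1/4}(\|U^\top e_j\|+\|Fe_\mu\|)$. The part of $\delta$ without $G_s$ has trace norm $O(1)$. The rest has Hilbert--Schmidt norm $\lesssim\kappa^{1/4}\chi$. Since $|B_{ii'}|\lesssim1$ and $\sum_{i'}B_{ii'}^2\prec\kappa^{-1/2}$,
\[
\|B^{1/2}\delta B^{1/2}\|_{\HS}\prec1+\chi .
\]
By \eqref{norms}, $\avg(\sum_i\xi_i\delta_{ii})^2\lesssim\|\xi\|^2/n$ for every vector $\xi$. Hence
\[
\avg\|B^{1/2}\delta x\|^2\lesssim n^{-1}\sum\nolimits_iB_{ii}x_i^2\prec\Psi^2 .
\]
Now put $\phi=\|V^\top\cR\cZ\|$. Then $\phi\lesssim1$ and $\avg(\phi^2+\chi^2)\prec\Psi^2$.

By \eqref{rank2}, the fifth derivative of $\mathfrak a^2$ is $\prec\mathfrak a^2+1+\chi^2$. We apply \eqref{swap} and Gronwall's inequality. This gives $\E\mathfrak a^2\prec1$ for all $\vartheta$, and shows that $\E\mathfrak a^2$ and $\E\mathfrak a'^2$ change by $O_\prec(q)$. This proves \eqref{aa}.

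Next, $\|B^{-1/2}x\|\lesssim1$, and the increments and derivatives of $B^{-1/2}x$ have norm $\lesssim\phi$. So the fifth derivatives of $\mathfrak b^2$ and $\mathfrak c^2$ are $\prec\mathfrak b^2+\mathfrak e^2$ and $\prec\mathfrak c^2+\mathfrak e^2$ respectively, where
\[
\mathfrak e=\phi(\mathfrak a+1)+\chi+\sum_{\delta}\big(\|B^{1/2}\delta x\|+\|B^{1/2}\delta y\|\big),\qquad \E\avg\mathfrak e^2\prec\Psi^2 .
\]
By \eqref{swap} and Gronwall's inequality, the bounds for bounded entries persist with an additional error $q\Psi^2$. This proves (c). \qed

\section{The part $\Delta^s$ of the normalization}
\begin{lem}\label{common}
Let $X$ be truncated. Let $K$ be deterministic and symmetric, with $\|K\|\lesssim1$ and $\tr KR_0(\alpha-R_0)^{-2}=0$. Then
\[
\|B^{1/2}KB^{1/2}\|\prec\kappa^{-1/2},\qquad \|B^{1/2}Kx\|\preceq\kappa^{-1/4},\qquad x^\top Ky\preceq\Psi^{1/2}\kappa^{-1/4}.
\]
\end{lem}
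\begin{proof}
Let $|t|\le t_0=c\sqrt\kappa$, with $c$ small. The population matrix $(I+tK)^{-1/2}R_0(I+tK)^{-1/2}$ satisfies A2, with a smaller $\tau$. Its function $\varphi$ is
\[
\varphi_t(z)=z+\frac zn\tr R_0\{z(I+tK)-R_0\}^{-1}.
\]
The trace condition gives $\varphi_t(\alpha)=E+O(t^2)$, and $\varphi_t'(\alpha)=\varphi'(\alpha)+O(t)\asymp\sqrt\kappa$. So $E$ lies above the perturbed edge by an amount of order $\kappa$. The root of $\varphi_t(z)=E$ above the perturbed threshold is $\alpha+O(t^2/\sqrt\kappa)$.

Let $B_t=(I+tK-S_0/E)^{-1}$. By \eqref{law} and Proposition \ref{key}(a), $B_t>0$ with high probability. Moreover, for a deterministic unit vector $v\in\mathbb R^p$,
\begin{equation}\label{gt}
g(t):=v^\top B_tv=v^\top\Pi v-t\,v^\top\Pi K\Pi v+O(t^2/\sqrt\kappa)+O_\preceq(\Psi).
\end{equation}
Put $A=B^{1/2}KB^{1/2}$ and $\xi=B^{1/2}v$. Then $B_t=B^{1/2}(I+tA)^{-1}B^{1/2}$. Positivity at $t=\pm t_0$ gives $\|A\|\le1/t_0$, which is the first claim.

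At $t=t_0/2$ we have $g(t)+g(-t)-2g(0)\ge2t^2\|A\xi\|^2$. Since $\Psi\le\sqrt\kappa$, \eqref{gt} gives $\|B^{1/2}KBv\|^2=\|A\xi\|^2\preceq\kappa^{-1/2}$.

Finally, $g(t)-g(0)=-t\,v^\top BKBv+O(t^2\|A\xi\|^2)$ for $|t|\le t_0/2$. Taking $t=\Psi^{1/2}\kappa^{1/4}$ gives
\[
v^\top(BKB-\Pi K\Pi)v\preceq\Psi^{1/2}\kappa^{-1/4}.
\]
The last two claims follow by polarization, using $\|B^{1/2}KV\|\lesssim1$ and $V^\top K(B-\bar Q)V\preceq\Psi$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{edge} for bounded $\alpha_k$}
\emph{Step 1: scales.} Put
\[
\epsilon=\min(10^{-3},\epsilon_0/10),\qquad \delta_k=n^{-1/3}+(\alpha_k-\alpha_c)_+,\qquad \gamma=n^\epsilon(n\delta_k)^{-1/2}.
\]
Choose $\alpha$ such that $\gamma\le\alpha-\max(\alpha_k,\alpha_c)\le(2M+2)\gamma$ and $|\alpha-\alpha_a|\ge\gamma$ for all $a\le M$. Let $E=\varphi(\alpha)$ and $d=\gamma\sqrt\kappa$. Then
\[
\sqrt\kappa\asymp\delta_k+\gamma,\qquad n^{-1/2}\lesssim\Psi\lesssim n^{-\epsilon}\gamma,\qquad d\lesssim\kappa,\qquad n^\epsilon s_k\lesssim d\lesssim n^{2\epsilon}s_k .
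\]

\emph{Step 2: truncation.} Resample each entry of $X$ whose modulus exceeds $q$ from the law conditioned to be at most $q$. Then center and rescale all entries. This gives a truncated matrix $\widetilde X$ and
\begin{equation}\label{trunc}
X=\widetilde X+\sum_{(j,\mu)\in\mathcal S}t_{j\mu}e_je_\mu^\top+X',\qquad \max|t_{j\mu}|=o_P(1),\qquad \|X'\|=O_P(n^{-1}q^{-3}).
\end{equation}
The set $\mathcal S$ is independent of $\widetilde X$, and contains each position independently with probability $O(n^{-2}q^{-4})$. With probability tending to one, its positions lie in distinct columns. A tilde marks objects built from $\widetilde X$. In this section $B$, $Q$ and $W$ are always built from $\widetilde X$.

\emph{Step 3: a reference matrix.} For $0\le\lambda\le C$, put $S^*_\lambda=\widetilde S-\lambda V\Xi_kV^\top$. All estimates below are uniform in $\lambda$. Let $T=I+V((\Lambda/\sigma)^{1/2}-I)V^\top$, so that $G=TG_0$ and $\|T^{-1}\|\le1$. Then
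\[
I-S^*_\lambda/E=T\cH T,\qquad \cH=B^{-1}-V\Theta V^\top,\qquad \Theta=I-\sigma\Lambda^{-1}+O_P(n^{-1/2}).
\]
By Proposition \ref{key}(a),
\[
\Theta-Q^{-1}=\sigma(\alpha^{-1}I-\Lambda^{-1})+o_P(\gamma).
\]
The diagonal entries of the main term have modulus $\gtrsim\gamma$ on $\mathsf r$ and $\gtrsim1$ off $\mathsf r$. A Schur complement gives $n_-(\cH)=n_+(\Theta-Q^{-1})$. So exactly $r_0=\#\{a:\alpha_a>\alpha\}<k$ eigenvalues of $S^*_\lambda$ exceed $E$.

We also have $E-\lambda_k(S_\lambda^*)\lesssim d$. If $\delta_k\ge3\gamma$, this follows from the same count at $\varphi(\alpha_k-\gamma)$. Otherwise $\kappa\lesssim d$, and it follows from \eqref{law}, because $\lambda_k(S^*_\lambda)\ge\lambda_k(\widetilde S_b)\ge\lambda_{k+M}(\widetilde S_0)$ by interlacing.

The Woodbury formula gives
\begin{equation}\label{wood}
\cH^{-1}=B+BV\Gamma V^\top B,\qquad \Gamma=\Theta(I-Q\Theta)^{-1}.
\end{equation}
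Let $\Omega$ be diagonal, equal to $\sqrt\gamma$ on $\mathsf r$ and to $1$ elsewhere. A Neumann series shows that $\Omega\Gamma\Omega=O_P(1)$. Define the block row
\[
J=\big(B^{1/2},\ \gamma^{-1/2}W,\ \gamma^{-1/2}\Vr\big).
\]
Since $\|B^{\pm1/2}V\|\lesssim1$ and $\|V^\top W\|\preceq\Psi$, there are matrices $C_1,C_2$ of norm $O_P(1)$ such that
\begin{equation}\label{J}
\cH^{-1}=JC_1J^\top,\qquad T^{-1}J=JC_2,\qquad\text{and}\quad \|J\|^2\preceq1/d .
\end{equation}

\emph{Step 4: a perturbation principle.} Suppose that a symmetric matrix $P$ satisfies
\begin{equation}\label{crit}
\|J^\top PJ\|=o_P(1),\qquad \|J^\top P\cH^{-1}\|\preceq\beta d^{-1/2},
\end{equation}
where $\beta\le n^{-c}$ for some $c>0$. Then $\cH-tP$ is invertible for $0\le t\le1$, so $\cH-P$ has the inertia of $\cH$. Moreover,
\[
(\cH-P)^{-1}-\cH^{-1}=J(I-C_1J^\top PJ)^{-1}C_1J^\top P\cH^{-1}
\]
has norm $\preceq\beta/d$. The $(k-r_0)$th eigenvalue of $T^{-1}\cH^{-1}T^{-1}$ is $(1-\lambda_k(S^*_\lambda)/E)^{-1}\gtrsim1/d$. Weyl's inequality therefore gives
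\begin{equation}\label{shift}
\lambda_k(S^*_\lambda+E\,TPT)-\lambda_k(S^*_\lambda)\preceq\beta d .
\end{equation}
By \eqref{J}, \eqref{crit} holds whenever $\|J^\top PJ\|\preceq\beta$, and in particular whenever $\|P\|\preceq\beta d$.

\emph{Step 5: verification.} Write $A^\circ=A-VV^\top AVV^\top$. We claim that \eqref{crit} holds, with $\beta=q^{1/4}$, for
\[
P=S_0-\widetilde S_0\qquad\text{and}\qquad P=T^{-1}(\Delta-\omega_k)^\circ T^{-1}.
\]
With $\omega^s=\sum_iw_i(\alpha)\Delta^s_{ii}$, decompose
\[
\Delta-\omega_k=\Upsilon+(\omega^s-\omega_k)+(\Delta'-\widetilde\Delta'),\qquad \Upsilon=\widetilde\Delta'+\Delta^s-\omega^s.
\]

(i) By \eqref{var}, $\sum_iw_i(\alpha)\Delta'_{ii}=O_P(1/n)$ and $\omega(\alpha)-\omega_k=O_P(n^{-1/2}\gamma)$. So $\omega^s-\omega_k=O_P(\theta d)$, which is small in norm. The contributions of $X'$ are also small in norm.

(ii) The matrix $\Delta^s-\omega^s$ is a combination, with coefficients $O_P(n^{-1/2})$, of the matrices $L^{ab}-\sum_iw_i(\alpha)L^{ab}_{ii}I$. These satisfy the hypothesis of Lemma \ref{common}. By that lemma and Proposition \ref{key}, every block of $J^\top\Upsilon J$, except the $(\Vr,\Vr)$ block, is $\preceq q^{1/4}$. Passing to $\Upsilon^\circ$ removes that block and changes the others by $O_P((n\gamma)^{-1/2})$. By \eqref{J}, $T^{-1}\Upsilon^\circ T^{-1}$ satisfies \eqref{crit}.

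(iii) It remains to treat the entries in $\mathcal S$. Put
\[
\cQ_{j\mu}=G_0e_je_j^\top G_0^\top+G_0\widetilde Xe_\mu e_\mu^\top\widetilde X^\top G_0^\top+\diag(G_be_j)^2+\diag(G_b\widetilde Xe_\mu)^2,
\]
and $\cQ=\sum_{\mathcal S}\cQ_{j\mu}$. With high probability, $\tr B\cQ_{j\mu}\le C$ for all $j,\mu$ by \eqref{real}, and $\avg\cQ_{j\mu}\le CI/n$. Use the formulas for $\delta_1,\delta_2$ and \eqref{norms}. Up to matrices of norm $\preceq q^{-4}/n$, they show that both $S_0-\widetilde S_0$ and $(\Delta'-\widetilde\Delta')^\circ$ lie between $\pm o_P(1)\cQ$.

For $s\in\mathcal S$ let $A_s=B^{1/2}\cQ_sB^{1/2}$. The matrix $\sum_sA_s$ has the same norm as the block matrix $(A_s^{1/2}A_{s'}^{1/2})_{s,s'}$. Therefore
\[
\|B^{1/2}\cQ B^{1/2}\|\le C+\Big(\sum_{s\ne s'}\tr A_sA_{s'}\Big)^{1/2}=O_P(1),
\]
because the sum has conditional expectation $\lesssim q^{-8}n^{-2}\tr B^2\prec q^{-8}\Psi^2$ given $\widetilde X$. Since $\E(\cQ\mid\widetilde X)\le Cq^{-4}I/n$, we also have
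\[
\|\cQ^{1/2}B\|\preceq q^{-2}\kappa^{-1/4},\qquad \|\cQ^{1/2}BV\|+\|\cQ^{1/2}V\|\preceq q^{-2}\Psi .
\]
Thus $\|\cQ^{1/2}J\|=O_P(1)$, and by \eqref{wood},
\[
\|\cQ^{1/2}\cH^{-1}\|\preceq q^{-2}\kappa^{-1/4}=q^{-2}\gamma^{1/2}d^{-1/2}.
\]
The same bounds hold for $T^{-1}\cQ T^{-1}$. Since $q^{-2}\gamma^{1/2}\le q^{1/4}$, the claim follows.

\emph{Step 6: proof of Theorem \ref{main}.} We have $q^{1/4}d\lesssim n^{-1/2000}s_k$ and $(\Delta-\omega_k)^\circ=\Delta-\omega_k-V\Xi_kV^\top$. So \eqref{shift} gives, uniformly in $\lambda\le C$,
\begin{equation}\label{both}
\lambda_k\big(S-\lambda(\Delta-\omega_k)\big)=\lambda_k(S^*_\lambda)+o_P(s_k)=\lambda_k(S-\lambda V\Xi_kV^\top)+o_P(s_k).
\end{equation}
At $\lambda=\lambda_k(\hR)$ we have $\lambda_k(S-\lambda D)=0$, and hence $\lambda_k(S-\lambda D_k)=o_P(s_k)$. The function $\lambda\mapsto\lambda_k(S-\lambda D_k)$ decreases at rate at least $1/2$ and vanishes at $\lambda_k(S,D_k)$. This proves Theorem \ref{main} for bounded $\alpha_k$. The same argument shows that $S$ may be replaced by $\widetilde S$ in its statement.

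\emph{Step 7: proof of Theorem \ref{edge}.} Passing from $S^*_\lambda$ to $\widetilde S$ is a perturbation $P=V\,O_P(n^{-1/2})V^\top$. It satisfies \eqref{crit} with $\beta=n^{-1/2}/\gamma$. The resulting shift is $\preceq n^{-1/2}(\delta_k+\gamma)$. Under the hypothesis of (1), this is smaller than $s_k$ by a power of $n$. Taking $\lambda=\lambda_k(\hR)$ and $\lambda=0$ in \eqref{both} gives $(1+\omega_k)\lambda_k(\hR)=\lambda_k(S)+o_P(s_k)$. This proves (1).

For (2), take $k=r+j$ and $\lambda=0$. Then $r_0=r$, $\sqrt\kappa\asymp\gamma=n^{-1/3+\epsilon}$ and $\|\Gamma\|=O_P(n^{1/3-\epsilon_0})$. By \eqref{wood},
\[
\|T^{-1}\cH^{-1}T^{-1}-B\|\lesssim\|BV\|+\|\Gamma\|\|BV\|^2\preceq n^{\epsilon-\epsilon_0}/d .
\]
Hence $\lambda_{r+j}(\widetilde S)=\lambda_j(\widetilde S_0)+o_P(n^{-2/3})$. Steps 4 and 5, with $T=I$ and $\cH=B^{-1}$, give $\lambda_j(\widetilde S_0)=\lambda_j(S_0)+o_P(n^{-2/3})$. Together with (1), this proves (2). \qed

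\begin{proof}[Proof of Corollary \ref{tw}]
Under A1--A3, $\lambda_1(S_0)$ has the stated Tracy--Widom limit, by the main theorem of \cite{Yang} and the Gaussian case \cite{LS,KY}. Also $\omega(\alpha_c)=n^{-1/2}\cN_n(K_\omega)$, with $w=w(\alpha_c)$, so its variance is $\lesssim(\alpha_1^2+n)/n^3$. This gives (1). In case (2) we have $w_i\asymp1/n$, and \eqref{var} is comparable to $\|K\|^2_{\HS}$. The variance is then of order $\alpha_1^2/n^3\gg n^{-4/3}$, and $\omega(\alpha_c)$ is asymptotically normal.
\end{proof}

\section{Proof of Theorem \ref{main} for divergent $\alpha_k$}
No truncation is used here. Put $f(z)=(z-S_b)^{-1}Y_bF^\top$.
\begin{lem}\label{far}
For a large constant $C_0$, uniformly in $\lambda\ge2C_0$,
\[
\tr f(\lambda)^\top|\Delta|f(\lambda)=O_P(n^{-1/2}\lambda^{-2}),\qquad
F\cK F^\top-FF^\top-(n^{-1}\tr\cK-1)I=O_P(n^{-1/2}\lambda^{-1}).
\]
\end{lem}
\begin{proof}
First let $|z|=C_0$ and $\eta=|\operatorname{Im}z|>0$. We suppress factors $\eta^{-C}$. Let $y_\mu,F_\mu$ be the columns of $Y_b,F$, and let a superscript $(\mu)$ delete column $\mu$. With $\zeta_\mu=F_\mu+f^{(\mu)\top}y_\mu$, Schur's formula gives
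\begin{gather*}
f-f^{(\mu)}=(z-S_b)^{-1}y_\mu\zeta_\mu^\top=\cK_{\mu\mu}(z-S_b^{(\mu)})^{-1}y_\mu\zeta_\mu^\top,\\
F\cK F^\top-(F\cK F^\top)^{(\mu)}=\cK_{\mu\mu}\zeta_\mu\zeta_\mu^\top,\qquad F\cK F^\top=\sum\nolimits_\mu\cK_{\mu\mu}\zeta_\mu F_\mu^\top .
\end{gather*}
Deterministically, $|\cK_{\mu\mu}|+\|(z-S_b)^{-1}Y_b\|\lesssim1$ and $\|f^{(\mu)}\|\lesssim\|F^{(\mu)}\|$. Also $\E\|F\|^4\lesssim1$. Therefore $\E\|\zeta_\mu\|^4+\E\|f-f^{(\mu)}\|^4\lesssim n^{-2}$. Given the other columns, each entry of $f-f^{(\mu)}$ has second moment $\lesssim n^{-2}(1+\|F^{(\mu)}\|^2)$. Rosenthal's inequality for the martingale over columns gives $\sum_{i,a}\E|f_{ia}-\E f_{ia}|^4\lesssim1/n$. By \eqref{basic} and the Cauchy--Schwarz inequality,
\[
\E\tr f^*|\Delta|f\lesssim n^{-1/2}.
\]

The same martingale shows that the entries of $F\cK F^\top$ have variance $\lesssim1/n$. The variance of $\cK_{\mu\mu}=(1-y_\mu^\top(z-S_b^{(\mu)})^{-1}y_\mu)^{-1}$ is also $\lesssim1/n$. Since $G_bU=0$, we have $\E\zeta_\mu F_\mu^\top=I/n$. Hence $\E F\cK F^\top=(\E\cK_{11})I+O(n^{-1/2})$, and
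\[
\E\|F\cK F^\top-n^{-1}(\tr\cK)I\|\lesssim n^{-1/2}.
\]

On the event $\|S_b\|\le C_0/2$, both $f$ and the second expression in the lemma are analytic for $|z|\ge C_0$ and vanish at infinity. Multiply them by $z(1-C_0^2/z^2)^h$. On the circle this factor has modulus of order $\eta^h$, so it absorbs $\eta^{-C}$ for a large fixed $h$. The Poisson integral formula gives the claims.
\end{proof}

Let $P=D-D_k=(\Delta-\omega_k)^\circ$ and $D_t=D_k+tP$ for $0\le t\le1$. By \eqref{basic} and $\lambda_k(S)\ge\lambda_k(V^\top SV)$, we have $\lambda=\lambda_k(S,D_t)\asymp\alpha_k$. For almost every $t$, $\partial_t\log\lambda=-u^\top Pu$ for some $u$ with $Su=\lambda D_tu$ and $u^\top D_tu=1$.

Write $u=Vc+\xi$ with $V^\top\xi=0$. Since $\|F^\top\Lambda^{1/2}c+Y_b^\top\xi\|^2=\lambda$, we have $\|\Lambda^{1/2}c\|\lesssim\sqrt\lambda$. Project the eigenvalue equation onto the complement of $V$. This gives $\xi=\xi_0+\xi_1$, with
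\[
\xi_0=f(\lambda)\Lambda^{1/2}c,\qquad \|\xi_1\|\lesssim\|(D_t-I)u\|\lesssim O_P(n^{-1/2})+\|\Delta\xi\| .
\]
Here $\|\xi_0\|\lesssim\lambda^{-1/2}$, and $\xi_0^\top|\Delta|\xi_0=O_P(n^{-1/2}/\lambda)$ by Lemma \ref{far}. Since $\|\Delta\|=o_P(1)$, it follows that $\|\xi_1\|^2=o_P(n^{-1/2})$. Consequently
\[
u^\top Pu=2c^\top V^\top\Delta\xi+\xi^\top(\Delta-\omega_k)\xi=o_P(n^{-1/2}),
\]
uniformly in $t$. Since $s_k\asymp\alpha_kn^{-1/2}$, integrating in $t$ completes the proof. \qed

\section{Proof of Theorem \ref{clt}}
Now set $\alpha=\alpha_k$ and $E=\varphi(\alpha_k)$. Note that $s_k\asymp E\cL\psi$ and $\psi=o(\cL)$. If $\alpha_k$ is bounded, then $\psi\asymp\Psi$, and we build $F$, $\cK$, $Q$ and $S$ from $\widetilde X$. Put
\[
\cY=(\alpha_k/E)F\cK(E)F^\top-I .
\]

\subsection{Reduction to an $M\times M$ matrix}
We claim that $\cY=O_P(\psi)$, and that, uniformly for $\lambda=\varphi(z)$ with $z/\alpha_k-1=O(\psi)$,
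\begin{equation}\label{flat}
(\alpha_k/\lambda)F\cK(\lambda)F^\top=(\alpha_k/z)I+\cY+o_P(\psi).
\end{equation}

Suppose first that $\alpha_k\to\infty$. Then $\tr\cK(\lambda)-n\lambda/z=O_P(1)$. This follows from the tightness of the centered trace of the resolvent of $S_0$ on a contour around its spectrum \cite{BS,NY}, together with interlacing. Lemma \ref{far} now gives \eqref{flat}, with $\cY=FF^\top-I+o_P(n^{-1/2})$.

Suppose next that $\alpha_k$ is bounded. Schur's formula gives $Q^{-1}=I-(\sigma/\lambda)F\cK F^\top$, so
\begin{equation}\label{YQ}
\cY=\frac{\alpha}{\sigma\bar Q^2}(Q-\bar QI)+O_\preceq(\Psi^2).
\end{equation}
Each quadratic form of $Q$ is convex in $\lambda$. Apply Proposition \ref{key}(a) at $E\pm h$ and $E\pm2h$, where $h=\Psi^{1/2}\kappa^{3/4}\gg s_k$. Difference quotients then give
\[
\partial_\lambda(Q-\bar QI)\preceq\Psi^{1/2}\kappa^{-3/4}\qquad\text{on }[E-h,E+h].
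\]
Since $s_k\asymp\Psi\sqrt\kappa$, \eqref{flat} follows. The bound $\cY=O_P(\psi)$ follows from \eqref{cf} below.

For $m\in\mathcal I$ we have $\omega_m-\omega_k=O_P(n^{-1/2}\psi)$. So Theorem \ref{main} gives
\[
(1+\omega_k)\lambda_m(\hR)=\lambda_m(S,I+V\Xi'V^\top)+o_P(s_k),\qquad \Xi'=\Xi_k/(1+\omega_k).
\]
Take the Schur complement of the bulk block. The number of eigenvalues of the pair $(S,I+V\Xi'V^\top)$ that exceed $\lambda$ is then
\[
n_+\big((\alpha_k/\lambda)F\cK(\lambda)F^\top-\alpha_k\Lambda^{-1/2}(I+\Xi')\Lambda^{-1/2}\big).
\]
Insert \eqref{flat}, and eliminate the indices with $|\alpha_a/\alpha_k-1|>\psi^{2/3}$ by a further Schur complement. This costs $O_P(\psi^{4/3})$. The remaining block equals the corresponding block of $(\Lambda-z)/\alpha_k+\cY-\Xi_k$, up to $o_P(\psi)$. The same elimination applies to that matrix, with the same signs on the eliminated block. Hence the $m$th eigenvalue of the pair is $\varphi(z_m)$, where
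\[
z_m/\alpha_k-1=\lambda_m(\Lambda/\alpha_k-I+\cY-\Xi_k)+o_P(\psi).
\]
Expanding $\varphi$ gives
\begin{equation}\label{rep}
\frac{\lambda_m(\hR)}E-1=\lambda_m\Big(\cL\big(\Lambda/\alpha_k-I+\cY-V^\top\Delta V\big)-(1-\cL)\omega_kI\Big)+o_P(\cL\psi).
\end{equation}

Eigenvalues are Lipschitz functions of the matrix, so it remains to find the joint law of the random terms in \eqref{rep}. If $\alpha_k\to\infty$, then $\varphi'\to1$ and all these terms are of the form $n^{-1/2}\cN_n(K)$, up to $o_P(n^{-1/2})$. This proves the theorem in that case.

\subsection{Joint normality for bounded $\alpha_k$}
The coupled variables $\sqrt nX_{j\mu}$ and $\sqrt n\widetilde X_{j\mu}$ differ by $o(1)$ in $L^4$. So $\cN_n(K)$ may also be computed from $\widetilde X$. For deterministic symmetric $A$ and $K$ of bounded Hilbert--Schmidt norm, put
\[
\cX=\frac{\alpha}{\sigma\bar Q^2\psi}\tr A(Q-\bar QI)+\cN_n(K),\qquad K'=K+\frac{UAU^\top}{\sqrt n\,\psi}.
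\]
By \eqref{YQ} and \eqref{rep}, it suffices to prove that
\begin{equation}\label{cf}
\E e^{\ii\cX}=\exp\Big\{-(1-\varphi')\tr A^2-\tr K'^2-\frac{\nu_4}2\sum\nolimits_jK_{jj}'^2\Big\}+o(1).
\end{equation}

\emph{Gaussian entries.} Put $\cK^\circ=(\alpha/E)\cK-I$. Then
\[
\cX=\psi^{-1}\tr AF\cK^\circ F^\top+\cN_n(K')+o_P(1).
\]
Use the averaged local law and subharmonicity on the disc $|z-E|\le\kappa/2$, followed by Cauchy's formula and interlacing. This gives
\[
n^{-1}\tr\cK^\circ\prec(n\kappa)^{-1}=o(\psi),\qquad n^{-1}\tr(\cK^\circ)^2=1/\varphi'-1+o_P(1/\varphi').
\]
Also $\|\cK\|\lesssim1/\kappa=o(n\psi)$.

The matrix $F$ is independent of $X_b=(I-UU^\top)X$. Given $X_b$, the part of $\cX$ that involves $F$ is a Gaussian polynomial of degree two. Its quadratic part has operator norm $o(1)$. It is therefore conditionally asymptotically normal, with mean $o_P(1)$ and an asymptotically deterministic variance. The other part of $\cX$ is a linear statistic of $X_b$. The two variances add up to $2(1-\varphi')\tr A^2+2\tr K'^2+o_P(1)$. This is \eqref{cf} with $\nu_4=0$.

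\emph{Changing one entry.} We use the mixture interpolation of Section S2 twice: from $\widetilde X$ to the bounded law with the same four moments, and from that law to the Gaussian law. Set the entry $(j,\mu)$ equal to $t$. By \eqref{rank2},
\[
\cX(t)=\cX_0+d_1t+\rho_jt^2+e(t),\qquad e(t)=d_2t^2+d_3t^3+O(t^4\phi^2/\Psi).
\]
Here $\rho_j=\sqrt nK'_{jj}$ and $\phi=\|V^\top\cR\cZ\|+\|U^\top e_j\|$, and the coefficients do not depend on the entry.

The term $\rho_j$ is the coefficient of $t^2$ obtained by replacing $\cR$ with $\Pi$. Thus \eqref{real} gives $|d_3|\lesssim\phi^2/\Psi$ and $|e(t)|\prec t^2q\phi/\Psi$. Recall that $\avg\phi^2\prec\Psi^2$.

We also have $\E\avg d_1^4\prec q^2$. Indeed, the $Q$-part of $\partial_t\cX$ at the original entry is $\lesssim\|V^\top\cR G_0e_j\|\|V^\top\cR e_\mu\|/\Psi$. The first factor is $O(1)$, the second is $\prec q$, and each has mean square $\prec\Psi^2$ over its index. Setting the entry to zero changes this part by $O(|X_{j\mu}|\phi^2/\Psi)$, where $\phi\prec q+\|U^\top e_j\|$. The $\cN_n$-part has fourth moment $\lesssim\|Ke_j\|^4$.

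Taylor's formula gives
\[
e^{\ii\cX(t)}=e^{\ii\cX_0}\big(1+c_1t+c_2t^2+c_3t^3-\tfrac12\rho_j^2t^4\big)+O(\mathcal E),\qquad c_3=\ii d_3-d_1(\rho_j+d_2)-\tfrac{\ii}6d_1^3,
\]
where $c_1,c_2$ do not depend on $t$, and
\[
\mathcal E=(d_1t)^4+e^2+(d_1^2t^2+|e|)|\rho_j|t^2+\rho_j^2t^4\min(1,|\rho_jt^2|^{1/2})+(1+|d_1|)t^4\phi^2/\Psi .
\]
Let $t$ have either of the two entry laws. Then $\sum_{j,\mu}\E\mathcal E=o(1)$. For the fourth term this follows from $\avg\rho_j^2\lesssim1$, $|\rho_j|\lesssim\sqrt n$ and the uniform integrability of $n^2t^4$. For the other terms it follows from the bounds above and the Cauchy--Schwarz inequality. In the first interpolation four moments match, so $\E e^{\ii\cX}$ changes by $o(1)$.

\emph{The second interpolation.} All moments are now bounded. Put $\varrho_j=\Psi+\|U^\top e_j\|+\|Ke_j\|$, so that $\avg\varrho_j^2\lesssim\Psi^2$. Let $d_1^Q$ be the $Q$-part of $d_1$. By \eqref{real} and \eqref{rank2},
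\[
|d_1|+|d_1^Q|+|d_2|\prec\varrho_j,\qquad |\rho_j|\lesssim\sqrt n\varrho_j,\qquad d_3=C_jd_1^Q+O_\prec(\varrho_j^2),
\]
where $C_j$ is deterministic and bounded. Also $\cX-\cX_0\prec n^{-1/2}$, and
\[
d_1=\partial_{e_je_\mu^\top}\cX-2\rho_jX_{j\mu}+O_\prec(n^{-1/2}\varrho_j).
\]
The derivative of $\cX$ in the direction $n^{-1/2}e_j\mathbf1^\top$ is $\prec\varrho_j$, and $\sum_\mu X_{j\mu}\prec1$. Hence $n^{-1}\sum_\mu d_1\prec n^{-1/2}\varrho_j$, and likewise for $d_1^Q$. It follows that $n^{-1}\sum_\mu c_3\prec\varrho_j^2$, while $|c_3|\prec\sqrt n\varrho_j^2$. The third moments therefore contribute
\[
n^{-3/2}\sum_{j,\mu}\E\,c_3e^{\ii\cX_0}\prec\sqrt n\,\avg\varrho_j^2\lesssim\theta=o(1).
\]
Only the fourth moments remain. With weight $\vartheta$ on the bounded law, they give
\[
\partial_\vartheta\E e^{\ii\cX}=-\frac{\nu_4}2\sum\nolimits_jK_{jj}'^2\;\E e^{\ii\cX}+o(1).
\]
Integrating from the Gaussian case proves \eqref{cf}, and with it Theorem \ref{clt}. \qed

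\end{document}
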